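\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Sing{\operatorname{Sing}}
\newcommand\Bs{\operatorname{Bs}}
\newcommand\ord{\operatorname{ord}}
\newcommand\ct{\operatorname{ct}}
\newcommand\lct{\operatorname{lct}}
\newcommand\dv{\operatorname{div}}
\newcommand\cO{{\mathcal O}}
\newcommand\cM{{\mathcal M}}
\newcommand\cC{{\mathcal C}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fa{{\mathfrak a}}
\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Towers of divisorial contractions]{Towers of divisorial contractions
over terminal singularities of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

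\begin{abstract}
Let $X$ be a $\bQ$-factorial terminal variety of any dimension. We prove that
every rational map from $X$ to a projective variety is resolved by finitely
many divisorial contractions between terminal varieties. We also construct a
single, possibly infinite, sequence of such contractions which resolves the
singularities of $X$ along every curve not contained in the singular locus.
\end{abstract}

\maketitle

\section{Introduction}

A minimal model program that starts from a non-singular variety produces
$\bQ$-factorial terminal varieties by two kinds of operations, divisorial
contractions and flips. One would like to know how much can be done with the
first kind alone. Given a terminal variety $X$, can its singularities be
removed, and can its other birational models be dominated, by undoing
divisorial contractions?

For threefolds the answer rests on Mori's classification of terminal
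singularities \cite{Mo}. Hayakawa \cite{Ha} removed the non-Gorenstein points
by weighted blowups, and J.~A.~Chen completed the resolution.

\begin{thm}[\cite{Ch}]\label{chen}
Every three-dimensional terminal singularity is resolved by a finite sequence
of divisorial contractions to points with minimal discrepancies.
\end{thm}

Such a sequence is called a feasible resolution in \cite{Ch}. Following it by
blowups of smooth centers, one can dominate any other model of the threefold.
No classification is available in higher dimensions, and the aim of this note
is to obtain results of this kind without one.

\begin{defn}
A \emph{divisorial contraction} is a projective birational morphism
$f\colon Y\to X$ of $\bQ$-factorial terminal varieties such that $-K_Y$ is
$f$-ample and the exceptional locus is a prime divisor $F$. Its \emph{center}
is $f(F)$. A \emph{tower} over $X$ is a finite or infinite sequence of
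divisorial contractions
$$\cdots\to X_2\to X_1\to X_0=X.$$
A tower is \emph{strict} if the center of each $X_{i+1}\to X_i$ is contained
in $\Sing X_i$.
\end{defn}

Thus a strict tower never modifies a point that is already non-singular. For a
finite tower, ``for $i\gg0$'' refers to its last member.

\begin{thm}[Main Theorem]\label{main}
Let $X$ be a $\bQ$-factorial terminal quasi-projective complex variety of any
dimension.
\begin{enumerate}
\item Let $\varphi\colon X\dashrightarrow P$ be a rational map to a projective
variety. There is a finite tower $X_N\to X$, which is an isomorphism over the
domain of $\varphi$, such that $X_N\dashrightarrow P$ is a morphism.

\item There is a strict tower over $X$ with the following properties.
\begin{enumerate}
\item For every irreducible curve $C\not\subset\Sing X$, the proper transform
of $C$ lies in the non-singular locus of $X_i$ for $i\gg0$. If $X$ is
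projective, one value of $i$ works for all such curves of degree at most any
given number.
\item Fix $b>0$. For $i\gg0$, no divisor of discrepancy at most $b$ over $X$
has its center on $X_i$ contained in $\Sing X_i$.
\end{enumerate}

\item If $X$ is spherical, there is a finite tower $X_N\to X$ with $X_N$
non-singular.
\end{enumerate}
\end{thm}

In (2), the non-singular loci of the $X_i$ form an increasing sequence. Their
union is a smooth scheme over $X$, and every map from a smooth connected curve
to $X$ whose image meets $X\setminus\Sing X$ lifts to it. Part (1), applied to
a birational map, says that flips can be avoided if one first passes to a
higher terminal model.

\begin{cor}
Let $W$ be a projective variety and let $X$ be a projective $\bQ$-factorial
terminal variety birational to $W$, for instance a minimal model or a Mori
fiber space. Then there are a projective $\bQ$-factorial terminal variety $Y$,
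a birational morphism $Y\to W$, and a sequence of steps of the minimal model
program from $Y$ to $X$ that contains no flip.
\end{cor}

These results fall short of the full analogue of Theorem \ref{chen}. We do not
prove that the tower in (2) can be chosen finite, and $X_N$ in (1) may be
singular. We also do not claim that our contractions are weighted blowups or
have minimal discrepancies.

The natural approach is to extract, again and again, a divisor computing the
canonical threshold of a linear system. There are two difficulties. The first
is termination. The thresholds do not decrease, but the ascending chain
condition (ACC) for canonical thresholds is not known in higher dimensions.
Birkar \cite{Bi} considers a threshold process of this kind for rational maps
and deduces its termination from the conjectural ACC for $\epsilon$-lc
thresholds. The second is that the process resolves the linear system and not
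the variety, and it may create singularities over non-singular points.

For the first difficulty we use the ACC for log canonical thresholds
\cite{HMX}. This idea, like the extraction in Lemma \ref{extract}, comes from
the work of Corti \cite{Co} and Bruno--Matsuki \cite{BM} on the Sarkisov
program. For the second we prove termination in a form that allows the linear
system to be enlarged at every step, which keeps all centers inside the
singular locus. A criterion for non-singularity in terms of systems of Weil
divisors (Lemma \ref{smooth}) then shows that the process cannot stop at a
singular point of a given curve. Finally we treat all curves at once by
descending to a countable field.

\section{Preliminaries}

Varieties are quasi-projective over an algebraically closed field $k$ of
characteristic zero. Unless stated otherwise, $X$ is $\bQ$-factorial and
terminal of dimension $n$. We write $A_X(E)$ for the log discrepancy of a
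divisor $E$ over $X$. We refer to \cite{KM} for standard facts. In particular
$X$ is Cohen--Macaulay and $\Sing X$ has codimension at least three.

\subsection{thresholds of mobile systems}

A \emph{mobile system} $M$ is a non-empty finite-dimensional linear system of
Weil divisors without fixed components. For a divisor $E$ over $X$ and $t\ge0$
put
$$\ord_EM=\min_{D\in M}\ord_ED,\qquad a_t(E,M)=A_X(E)-t\ord_EM.$$
We have $\ord_EM>0$ if and only if the center of $E$ lies in the base locus
$\Bs M$, and such an $E$ is exceptional. If $\Bs M\ne\emptyset$, we define
$$\ct(M)=\min_E\frac{A_X(E)-1}{\ord_EM},\qquad
\lct(M)=\min_E\frac{A_X(E)}{\ord_EM},$$
where $E$ runs over the divisors with $\ord_EM>0$.

Take a log resolution on which the moving part of $M$ is free. Then
$a_t(\,\cdot\,,M)$ is the log discrepancy function of a simple normal crossing
divisor on this resolution. Hence both minima are attained by divisors on it,
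and
$$0<\ct(M)<\lct(M).$$
For $t=\ct(M)$ the coefficients of the normal crossing divisor are $\le0$, so
only finitely many divisors compute $\ct(M)$.

For a point $\eta\in\Bs M$, not necessarily closed, we define $\ct_\eta(M)$
using only the divisors whose center contains $\eta$. It is the canonical
threshold of $M$ on every sufficiently small neighborhood of $\eta$.

\begin{lem}\label{acc}
For fixed $n$, the set of all the numbers $\lct(M)$ satisfies the ACC.
\end{lem}

\begin{proof}
Let $D$ be the sum of $n+1$ general members of $M$. By Bertini's theorem, for
$t\le1$ the pair $(X,tD)$ is log canonical if and only if $(n+1)t\le\lct(M)$.
At most $n$ $\bQ$-Cartier divisors of coefficient one pass through a point of
a log canonical pair \cite[18.22]{K+}, so $(X,D)$ is not log canonical. Thus
$\lct(M)/(n+1)$ is the log canonical threshold of the effective integral
divisor $D$. Such thresholds satisfy the ACC in each dimension by
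\cite[Theorem 1.1]{HMX}.
\end{proof}

\begin{lem}[cf.\ \cite{Co}]\label{extract}
Suppose that $\Bs M\neq\emptyset$ and put $c=\ct(M)$. There is a divisorial
contraction $f\colon Y\to X$ whose exceptional divisor $F$ computes $c$. Its
center lies in $\Bs M$. If $m=\ord_FM$ and $M_Y=f^*M-mF$ is the proper
transform, then for all $E$ and $t$
\begin{equation}\label{change}
a_t(E,M_Y)=a_t(E,M)+(t-c)\,m\ord_EF.
\end{equation}
\end{lem}

\begin{proof}
With $D$ as above, $(X,\frac{c}{n+1}D)$ is klt, and the finitely many divisors
computing $c$ have log discrepancy at most one for this pair. By
\cite[Corollary 1.4.3]{BCHM} there is a projective birational morphism
$Y'\to X$, with $Y'$ $\bQ$-factorial, that extracts exactly these divisors. If
$E$ is exceptional over $Y'$, then
$$A_{Y'}(E)\ge a_c(E,M_{Y'})=a_c(E,M)>1.$$
So $Y'$ is terminal.

Run a $K_{Y'}$-minimal model program with scaling over $X$. It terminates by
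\cite{BCHM}. Since $X$ is terminal and $\bQ$-factorial, the negativity lemma
shows that it ends with $X$. The last step cannot be a flip over $X$, so it is
the required contraction. Formula \eqref{change} follows from
$K_Y=f^*K_X+cmF$.
\end{proof}

\subsection{enlargements}

A mobile system $M\subset|D|$ generates a subsheaf $\cM\subset\cO_X(D)$. The
number $\ord_EM$ depends only on the stalk of this inclusion at the generic
point of the center of $E$. A mobile system $M'\subset|D+H|$, with $H$ Cartier,
is an \emph{enlargement} of $M$ if the sheaf it generates contains $\cM(H)$.
In that case $\ord_EM'\le\ord_EM$ for all $E$.

Let $Z\supset\Sing X$ be a closed subset of codimension at least two, and let
$l\ge1$. Choose $H$ very ample such that
$$\bigl(\cM+I_Z^l\,\cO_X(D)\bigr)(H)$$
is globally generated. We denote by $M[Z,l]$ a linear system given by a
finite-dimensional space of generating sections, chosen to contain the sum of
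$M$ and a free subsystem of $|H|$. It is an enlargement of $M$. Since $D$ is
Cartier outside $Z$, we have
\begin{equation}\label{enlarge}
\begin{gathered}
\Bs M[Z,l]=\Bs M\cap Z,\\
\ord_EM[Z,l]\ge\min\{\ord_EM,\ l\ord_EI_Z\}.
\end{gathered}
\end{equation}
In particular, if the center of a given $E$ lies in $Z$, then
$\ord_EM[Z,l]=\ord_EM$ for $l\gg0$.

\subsection{a criterion for non-singularity}

The proper transform of a system of Cartier divisors is usually not Cartier.
It is therefore important that the next lemma holds for Weil divisors.

\begin{lem}\label{smooth}
Let $\eta\in\Bs M$ be a point of codimension $e\ge3$ with
$\ct_\eta(M)\ge e-2$. Suppose that $a_{e-2}(E,M)>1$ for every divisor $E$
whose center contains $\eta$ and is contained in $\Sing X$. Then $X$ is
non-singular at $\eta$.
\end{lem}

\begin{proof}
Suppose that $\eta\in\Sing X$. Take a log resolution of $M$ on which the
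preimage of $\Sing X$ is a divisor. After shrinking $X$ around $\eta$, every
exceptional divisor on it has $a_{e-2}\ge1$, and those lying over $\Sing X$
have $a_{e-2}>1$. These conditions imply that $a_{e-2}>1$ for all divisors
centered in $\Sing X$, and they pass to general hyperplane sections. So we may
assume that $\dim X=e$ and that $\eta=x$ is a closed singular point. The new
$X$ is terminal and the members of $M$ are $\bQ$-Cartier; we do not use
$\bQ$-factoriality any further.

Let $r$ be the Cartier index at $x$ of a member of $M$, and let
$(\widetilde X\ni\tilde x)\to(X\ni x)$ be the corresponding cyclic cover. It is
\'etale in codimension one, so $\widetilde X$ is terminal. Let $\fm$ be the
maximal ideal of $\tilde x$. The pullback of $M$ generates an ideal
$\fa\subset\fm$, and its members are defined by semi-invariants that all have
the same faithful character of $\mu_r$. Log discrepancies are multiplied by
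ramification indices under the cover. Hence
\begin{equation}\label{up}
A_{\widetilde X}(E)-(e-2)\ord_E\fm\ \ge\
A_{\widetilde X}(E)-(e-2)\ord_E\fa\ >\ 1
\end{equation}
for every $E$ centered at $\tilde x$.

\medskip\noindent
{\bf Step 1.} $\widetilde X$ is non-singular at $\tilde x$.

Let $T$ be the surface germ cut out by $e-2$ general linear combinations of
generators of $\fm$. It is Cohen--Macaulay and non-singular away from
$\tilde x$, hence normal. Let $\mu\colon W\to\widetilde X$ be a log resolution
of $\fm$ with exceptional divisors $E_j$. The moving parts of the $e-2$
hypersurfaces cut out a resolution $T_W$ of $T$, and by adjunction
$$K_{T_W}=\mu^*K_T+\sum_j\bigl(A_{\widetilde X}(E_j)-1-(e-2)\ord_{E_j}\fm\bigr)
E_j|_{T_W}.$$
All the coefficients are positive, by \eqref{up} and because $\widetilde X$ is
terminal. So $T$ is a terminal surface, hence non-singular. Since $T$ is cut out
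by a regular sequence, $\widetilde X$ is non-singular at $\tilde x$. In
particular $r>1$.

\medskip\noindent
{\bf Step 2.} The image of $\fa$ in $\fm/\fm^2$ has dimension $p\ge e-2$.

Suppose that $p\le e-3$. Choose coordinates of which the first $p$ span this
image, and give them weight $2$ and the others weight $1$. The exceptional
divisor $E$ of the weighted blowup has $A_{\widetilde X}(E)=e+p$ and
$\ord_E\fa\ge2$. Since $e+p-2(e-2)\le1$, this contradicts \eqref{up}.

\medskip\noindent
{\bf Step 3.} By Step 2 there are semi-invariant coordinates
$x_1,\dots,x_{e-2},y_1,y_2$ such that the $x_j$ have the character of the
generators of $\fa$. A generator $g$ of $\mu_r$ acts on them with weights
$$(\alpha,\dots,\alpha,\beta_1,\beta_2),\qquad 0<\alpha<1,\quad
0\le\beta_j<1,$$
where weight $\theta$ means the eigenvalue $\zeta^{r\theta}$ for a fixed
primitive $r$-th root of unity $\zeta$. Replacing $g$ by $g^{-1}$ if necessary,
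we may assume that $\beta_1+\beta_2\le1$.

Let $w$ be the monomial valuation with these weights. Its value on a generator
of $\fa$ is non-negative and congruent to $\alpha$ modulo $\bZ$. Hence
$w(\fa)\ge\alpha$ and
$$A_{\widetilde X}(w)-(e-2)\,w(\fa)\le\beta_1+\beta_2\le1.$$
The restriction of $w$ to $k(X)$ takes integral values, so it is $q\ord_E$ for a
divisor $E$ over $X$ and an integer $q\ge1$. Thus $a_{e-2}(E,M)\le1$. The
center of $E$ is the image of the fixed locus of $g$. It lies in $\Sing X$,
because $\mu_r$ acts freely in codimension one. This is a contradiction.
\end{proof}

\section{resolution of linear systems}

The following termination statement is used in all that follows. We allow open
subsets in order to apply it at a single point as well.

\begin{prop}\label{term}
There is no infinite sequence of pairs $(X_i,M_i)$, with $M_i$ mobile and
$\Bs M_i\ne\emptyset$, such that for all $i$:
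\begin{enumerate}
\item $X_{i+1}$ is open in $Y_i$, where $Y_i\to X_i$ is a divisorial
contraction whose exceptional divisor $F_i$ computes $\ct(M_i)$;
\item $M_{i+1}$ is an enlargement of the proper transform of $M_i$ on
$X_{i+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that there is such a sequence. Put $c_i=\ct(M_i)$, $\tau_i=\lct(M_i)$
and $m_i=\ord_{F_i}M_i$. By \eqref{change}, every divisor $E$ over $X_{i+1}$
satisfies
\begin{equation}\label{mono}
a_t(E,M_{i+1})\ge a_t(E,M_i)+(t-c_i)\,m_i\ord_EF_i .
\end{equation}
Taking $t=c_i$ gives $c_{i+1}\ge c_i$. Taking $t=\tau_i>c_i$ gives
$\tau_{i+1}\ge\tau_i$. By Lemma \ref{acc} we may drop finitely many terms and
assume that $\tau_i=\tau$ for all $i$. Let $c=\lim c_i\le\tau$.

\medskip\noindent
{\bf Case 1.} $c<\tau$.

The $F_j$ are distinct exceptional divisors over $X_0$, and \eqref{mono} gives
$$a_c(F_j,M_0)\le a_c(F_j,M_j)\le a_{c_j}(F_j,M_j)=1 .$$
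Since $c<\tau$, the function $a_c(\,\cdot\,,M_0)$ is the log discrepancy
function of a simple normal crossing divisor with coefficients less than one.
Only finitely many exceptional divisors have log discrepancy at most one for
such a pair \cite[Proposition 2.36]{KM}. This is a contradiction.

\medskip\noindent
{\bf Case 2.} $c=\tau$.

Now $c_i<c$ for all $i$. Let $\Sigma_i\subset X_i$ be the set of generic points
of the centers of the divisors $E$ with $a_c(E,M_i)=0$. It is finite and
non-empty. If $a_c(E,M_{i+1})=0$, then \eqref{mono} shows that $a_c(E,M_i)=0$
and $\ord_EF_i=0$. So $X_{i+1}\to X_i$ is an open immersion near
$\Sigma_{i+1}$, and it identifies $\Sigma_{i+1}$ with a subset of $\Sigma_i$.
Hence there is a point $\eta$ that belongs to every $\Sigma_i$, and the local
rings $\cO_{X_i,\eta}$ are all the same.

The stalks at $\eta$ of the sheaves generated by the $M_i$ form an increasing
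sequence of submodules of one finitely generated module. So they are constant
for $i\ge i_0$. Choose $E$ centered at $\eta$ with $a_c(E,M_{i_0})=0$. Then
for all $i\ge i_0$
$$c_i\le\frac{A_{X_i}(E)-1}{\ord_EM_i}=c-\frac1{\ord_EM_{i_0}}.$$
This contradicts $c_i\to c$.
\end{proof}

\begin{thm}\label{maps}
Let $\varphi\colon X\dashrightarrow P$ be a rational map to a projective
variety. There is a finite tower $X_N\to X$, which is an isomorphism over the
domain of $\varphi$, such that $X_N\dashrightarrow P$ is a morphism.
\end{thm}

\begin{proof}
Embed $P$ in a projective space and let $M$ be the mobile system defining
$\varphi$. Its base locus is the locus where $\varphi$ is not defined. Apply
Lemma \ref{extract} to $M$ and its successive proper transforms as long as they
have base points. All the centers lie over $\Bs M$. The process stops by
Proposition \ref{term}.
\end{proof}

\section{resolution along divisors and curves}

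Let $S\subset X$ be a subvariety that is not contained in $\Sing X$; we allow
$S=X$. Let $\nu$ be a divisorial valuation of $k(S)$ that has a center on $S$.
We call $(S,\nu)$ a \emph{branch} on $X$. A branch with $S=X$ is a divisor over
$X$, and a branch with $\dim S=1$ is a point of the normalization of a curve.

The variety $S$ has a proper transform on every member of a strict tower, and
$\nu$ has a center on it. In this section the center of $\nu$ is regarded as a
point of the scheme.

\begin{thm}\label{branch}
For every branch $(S,\nu)$ there is a finite strict tower $X_N\to X$ such that
the center of $\nu$ is a non-singular point of $X_N$.
\end{thm}

\begin{proof}
We shall replace $X$ by members of strict towers, keeping the notation $X$ and
$S$. The current center of $\nu$ is denoted by $\eta$. If the theorem fails,
then $\eta\in\Sing X$ at every stage, and we assume this. Put $d=\dim S-1$.

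\medskip\noindent
{\bf Step 1.} We may assume that the closure of $\eta$ has dimension $d$.

This is clear if $d=0$. Otherwise choose rational functions
$\psi_1,\dots,\psi_d$ on $X$, regular at the generic point of $S$, whose
restrictions to $S$ have value zero and algebraically independent residues with
respect to $\nu$.

For an effective divisor $D$ we define $\nu(D)\in[0,\infty]$ by restricting to
$S$ a local equation at $\eta$ of a Cartier multiple of $D$, and dividing by
that multiple. Put $\nu(M)=\min_{D\in M}\nu(D)$. The mobile system defined by
$1,\psi_1,\dots,\psi_d$ has the following property.
\begin{itemize}
\item[$(*)$] There are $D_0,\dots,D_d\in M$ with $D_j-D_0=\dv\psi_j$ for
$j\ge1$ and $\nu(D_j)=\nu(M)<\infty$ for all $j$.
\end{itemize}
This property is inherited by the proper transform under a contraction centered
in $\Sing X$, since the values of all members drop by the same finite amount.
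It is also inherited by $M[\Sing X,l]$ for $l\gg0$. Indeed, the sections coming
from $I_{\Sing X}^l$ have value at least $l$, and we may add to all the $D_j$
one member of the free subsystem of $|H|$ that does not contain $\eta$.

As long as $\eta\in\Bs M$, replace $M$ by $M[\Sing X,l]$ with $l\gg0$, apply
Lemma \ref{extract}, and take the proper transform. By \eqref{enlarge} this
gives a strict tower, and by Proposition \ref{term} it stops. At the end
$\nu(M)=0$, so no $D_j$ contains $\eta$ and the $\psi_j$ are units at $\eta$.
Thus the residue field of $\eta$ has transcendence degree $d$. This remains
true on all higher models.

\medskip
From now on $\eta$ has a fixed codimension $e\ge3$ in $X$, and $S$ has
codimension $e-1$. We consider mobile systems $M$ with the following property.
\begin{itemize}
\item[$(**)$] $\Bs M\subset S\cup\Sing X$, and at the generic point of $S$ the
base ideal of $M$ is the maximal ideal.
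\end{itemize}
A system of Cartier divisors with base scheme $S$ is an example. Note that
$(**)$ implies $\eta\in\Bs M$.

\medskip\noindent
{\bf Step 2.} If $M$ satisfies $(**)$, then $\ct_\eta(M)$ is computed by a
divisor centered in $\Sing X$.

Let $E$ be a divisor with $\ord_EM>0$ whose center contains $\eta$. Since
$\eta$ has codimension one in $S$ and lies in $\Sing X$, the center of $E$ is
either equal to $S$ or contained in $\Sing X$. In the first case
$A_X(E)\ge(e-1)\ord_EM$ and $\ord_EM\ge1$, because $X$ is non-singular at the
generic point of $S$. Hence
$$\frac{A_X(E)-1}{\ord_EM}\ge e-2 .$$
This proves the assertion if $\ct_\eta(M)<e-2$. If $\ct_\eta(M)\ge e-2$, then
Lemma \ref{smooth} gives a divisor $E$ with $a_{e-2}(E,M)=1$ whose center
contains $\eta$ and lies in $\Sing X$. As $X$ is terminal, $\ord_EM>0$, and $E$
computes $\ct_\eta(M)=e-2$.

\medskip\noindent
{\bf Step 3.} If $M$ satisfies $(**)$, there is a finite strict tower which,
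over a neighborhood of $\eta$, is a single divisorial contraction whose
exceptional divisor computes $\ct_\eta(M)$.

By Step 2 and \eqref{enlarge}, we can choose $l$ so that $M'=M[\Sing X,l]$
satisfies $\ct_\eta(M')=\ct_\eta(M)$. Since $\ord_EM'\le\ord_EM$ for all $E$,
every divisor that computes $\ct_\eta(M')$ also computes $\ct_\eta(M)$.

Apply Lemma \ref{extract} to $M'$ on the whole of $X$, and call the result
$Y\to X$. If its center contains $\eta$, we are done. Otherwise it is an
isomorphism over a neighborhood of $\eta$, and we replace $(X,M')$ by
$$\bigl(Y,\ M'_Y[\Sing Y,l]\bigr)$$
with the same $l$. Near $\eta$ this does not change the sheaf generated by the
system, which already contains the part contributed by $I_{\Sing Y}^l$. In
particular $\eta$ remains a base point. The new base locus lies in $\Sing Y$,
so we can repeat the construction and the tower remains strict. By Proposition
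\ref{term}, after finitely many steps the center contains $\eta$.

\medskip\noindent
{\bf Step 4.} Start with a system $M$ satisfying $(**)$ and apply Step 3. On
the resulting variety, again called $X$, take the proper transform of $M$ and
replace it by its enlargement $M[S\cup\Sing X,1]$. The new system satisfies
$(**)$ by \eqref{enlarge}, since nothing has changed at the generic point of
$S$. By our assumption the new center of $\nu$ is singular, so this can be
repeated indefinitely.

Let $\eta_0,\eta_1,\dots$ be the successive centers. Choose successively
neighborhoods $U_i$ of $\eta_i$ so that $U_i$ maps into $U_{i-1}$, the
canonical threshold on $U_i$ equals that at $\eta_i$, and the next tower given
by Step 3 is a single contraction over $U_i$. The $U_i$, with the restricted
systems, form an infinite sequence of the kind excluded by Proposition
\ref{term}. This contradiction proves the theorem.
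\end{proof}

A complex variety has uncountably many branches. Nevertheless one tower is
enough for all of them.

\begin{thm}\label{all}
Let $k=\bC$. There is a strict tower over $X$ such that, for every branch
$(S,\nu)$, the center of $\nu$ is a non-singular point of $X_i$ for $i\gg0$.
\end{thm}

\begin{proof}
Write $X=X^0\times_{k_0}\bC$, where $k_0\subset\bC$ is countable and
algebraically closed. Then $X^0$ is terminal and $\bQ$-factorial, and it has
only countably many branches. Enumerate them and apply Theorem \ref{branch} to
each in turn, each time starting from the last variety constructed. A center
that has become non-singular is never modified again. So we obtain a strict
tower $(X^0_i)$ with the required property for all branches on $X^0$.

Put $X_i=X_i^0\times_{k_0}\bC$. These varieties are terminal. They are
$\bQ$-factorial by induction on $i$: every divisor on $X_{i+1}$ is the sum of a
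pullback from $X_i$ and a rational multiple of the exceptional divisor, and the
latter is $\bQ$-Cartier. Hence $(X_i)$ is a strict tower over $X$.

Let $(S,\nu)$ be a branch on $X$, and let $S^0\not\subset\Sing X^0$ be the
closure of the image of $S$ in the scheme $X^0$. Let $\nu^0$ be the restriction
of $\nu$ to $k_0(S^0)\subset\bC(S)$. The center of $\nu$ on $X_i$ maps to the
center of $\nu^0$ on $X_i^0$, and $\Sing X_i$ is the preimage of $\Sing X_i^0$.

The pair $(S,\nu)$ is defined over a finitely generated extension of $k_0$.
So $\nu^0$ is the restriction of a divisorial valuation of a finitely generated
field over $k_0$. By Abhyankar's inequality, such a restriction is either
trivial or a multiple of a divisorial valuation. In the first case the center
of $\nu^0$ is the generic point of $S^0$, which is non-singular. In the second
case $\nu^0$ is a multiple of the valuation of one of the enumerated branches.
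\end{proof}

\begin{cor}\label{uniform}
The tower of Theorem \ref{all} has properties (a) and (b) of Theorem
\ref{main}(2).
\end{cor}

\begin{proof}
(a) Only finitely many points of the normalization of $C$ lie over $\Sing X$.
Theorem \ref{all}, applied to these points, gives the first assertion.

Suppose that $X$ is projective. The normalizations of the irreducible curves of
bounded degree that are not contained in $\Sing X$ are the fibers of finitely
many smooth projective families $\cC\to B$, each equipped with a morphism
$\cC\to X$. We may take $B$ smooth and irreducible, and we argue by induction on
$\dim B$.

For each $i$, the map $\cC\dashrightarrow X_i$ is defined outside a subset of
codimension two. So it is a morphism over a dense open subset $B_i\subset B$.
Choose a complex point $s\in\bigcap_iB_i$, and then choose $i$ such that the
image of $\cC_s$ misses $\Sing X_i$. By properness the same holds for all
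fibers over a neighborhood of $s$. The induction hypothesis applies to a
stratification of the complement.

(b) We may assume that every $X_i$ is singular. Let $\lambda_i$ be the minimum
of $A_X(E)$ over the divisors $E$ centered in $\Sing X_i$. As the tower is
strict, these sets of divisors decrease with $i$, so
$\lambda_{i+1}\ge\lambda_i$.

Let $W\to X_i$ be a resolution on which the preimage of $\Sing X_i$ is a
divisor $\bigcup_jE_j$. The relative canonical divisor $K_{W/X}$ is effective.
So if $E$ is exceptional over $W$ and centered in $E_j$, then
$$A_X(E)\ge A_W(E)+A_X(E_j)-1>A_X(E_j).$$
Hence only finitely many divisors attain $\lambda_i$. By Theorem \ref{all}
their centers eventually leave the singular locus, so
$\lambda_{i'}>\lambda_i$ for some $i'>i$. All the $\lambda_i$ lie in
$\frac1r\bZ$, where $r$ is the index of $K_X$. Therefore $\lambda_i\to\infty$.
\end{proof}

\section{resolution of spherical varieties}

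Recall that a normal variety with an action of a connected reductive group $G$
is \emph{spherical} if a Borel subgroup has a dense orbit. It is
\emph{toroidal} if every prime divisor that is stable under this Borel subgroup
and contains a $G$-orbit is $G$-stable. We use the following facts
(cf.\ \cite{Kn} and \cite[\S29]{Ti}).
\begin{itemize}
\item Every spherical homogeneous space has a projective toroidal embedding,
and every embedding that maps equivariantly to a toroidal one is toroidal.
\item A toroidal variety is described by a fan, and is locally the product of
an affine space and the toric variety of that fan. A subdivision of the fan
defines an equivariant morphism of toroidal varieties, which is locally the
corresponding toric morphism.
\end{itemize}

We begin with the toric case, which is elementary and well known.

\begin{lem}\label{toric}
A simplicial fan defining a terminal toric variety can be made non-singular by
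finitely many star subdivisions, each of which defines a divisorial
contraction.
\end{lem}

\begin{proof}
Let $e_j$ be the primitive generators of a cone. Call a non-zero lattice point
$v=\sum u_je_j$ with $0\le u_j<1$ a box point, and put $A(v)=\sum u_j$. The
variety is terminal if and only if $A(v)>1$ for all box points, and it is
non-singular if and only if there are none.

Choose a box point $v$ of the fan with $A(v)$ minimal. It is primitive.
Subdivide at $v$, and let $w=\alpha v+\sum_{j\ne i}\beta_je_j$ be a box point of
a new cone. Suppose that $\alpha+\sum\beta_j\le1$. Then $\alpha>0$, since the
old variety is terminal. All the coordinates of $w$ in the old cone are less
than one, so $w$ is a box point of the old fan. Moreover
$$A(w)=\alpha A(v)+\sum\beta_j\le1+\alpha\bigl(A(v)-1\bigr)<A(v),$$
which is a contradiction. So the new variety is terminal.

The exceptional divisor is relatively anti-ample and has discrepancy
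$A(v)-1>0$, so the subdivision defines a divisorial contraction. Replacing $e_i$
by $v$ multiplies the multiplicity of a cone by $u_i<1$. Hence the process
stops.
\end{proof}

\begin{thm}\label{spherical}
If $X$ is spherical, there is a finite tower $X_N\to X$ with $X_N$
non-singular.
\end{thm}

\begin{proof}
Let $P$ be a projective toroidal embedding of the open orbit of $X$, embedded
equivariantly in a projective space. Run the proof of Theorem \ref{maps} for
$X\dashrightarrow P$. The system $M$ is $G$-stable. The connected group $G$
permutes the finitely many divisors computing $\ct(M)$, so it fixes the
exceptional divisor $F$ of the first contraction $f\colon Y\to X$. Since
$$Y=\operatorname{Proj}_X\bigoplus_{j\ge0}f_*\cO_Y(-jF),$$
the action lifts to $Y$. By induction the whole tower is equivariant.

Its last member maps to $P$, so it is toroidal. It is $\bQ$-factorial and
terminal, so its fan is simplicial and defines a terminal toric variety. The
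subdivisions of Lemma \ref{toric} complete the tower.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (1) is Theorem \ref{maps}. Part (2) is Theorem \ref{all} together with
Corollary \ref{uniform}. Part (3) is Theorem \ref{spherical}.
\end{proof}

\end{document}
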